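\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,thmtools,thm-restate,hyperref,cleveref}

\newtheorem{theorem}{Theorem}[section]

\providecommand{\tNAE}{\text{3NAE}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\title{Aggregation without unanimity:\\ a short proof that two voters suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An aggregator of a predicate is trivial if it is dictatorial, or if its constant components already force the outcome to satisfy the predicate. Filmus showed that if all aggregators for two voters are trivial, then so are all aggregators for any number of voters.

We give a short, self-contained proof of this theorem. With a small change, the same argument proves its recent extension to pairs of predicates.
\end{abstract}

\section{Introduction}
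\label{sec:introduction}

According to Arrow's theorem~\cite{Arrow50,Arrow63}, a society that ranks three or more candidates by deciding each pairwise comparison separately, and that respects unanimous preferences, must follow a dictator. With three candidates, a ranking can be recorded using one bit per comparison, and the legal records form the predicate
\[
 P_{\tNAE} = \{0,1\}^3 \setminus \{(0,0,0),(1,1,1)\}.
\]
A voting rule is then a triple of Boolean functions, one per comparison, which turns any $n$ members of $P_{\tNAE}$ into a member of $P_{\tNAE}$. Such a triple is called an \emph{aggregator} or a \emph{polymorphism}.

The same definition makes sense for every predicate. Dokow and Holzman~\cite{DokowHolzman10} characterized the Boolean predicates whose unanimous polymorphisms are all dictators. Over larger finite alphabets, Szegedy and Xu~\cite{SzegedyXu15} reduced this property to a bounded number of voters. Mossel~\cite{Mossel09} kept the predicate of Arrow's theorem but dropped unanimity. He found that a polymorphism of $P_{\tNAE}$ is a dictator, a negated dictator, or a triple containing both the constant~$0$ and the constant~$1$. In the last case, the two constants \emph{certify} that the outcome is legal.

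Filmus~\cite{Filmus25} asked which predicates have only dictators and certificates as polymorphisms. His main theorem is that it is enough to examine two voters. It underlies the classification of the polymorphisms of symmetric Boolean predicates~\cite{Filmus25} and of the surjectivity predicate~\cite{Filmus26a}. It was later extended to pairs of predicates~\cite{Filmus26b}, by an argument that closely follows the original one. We are not aware of any other proof.

\medskip

The purpose of this paper is to give a simpler proof of Filmus's theorem.

\subsection*{Setup}

The definitions are those of~\cite{Filmus25}.

\paragraph{Predicates}
Fix $m \ge 1$ and alphabets $\Sigma_1,\dots,\Sigma_m$, each with at least two symbols. A \emph{predicate} is a set $P \subseteq \Sigma_1 \times \cdots \times \Sigma_m$. It has \emph{full projections} if $\{y_i : y \in P\} = \Sigma_i$ for all $i \in [m]$. In particular, such a predicate is non-empty.

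\paragraph{Polymorphisms}
Let $n \ge 0$. A tuple $f = (f_1,\dots,f_m)$ of functions $f_i\colon \Sigma_i^n \to \Sigma_i$ is an \emph{$n$-ary polymorphism} of $P$ if
\[
 \bigl(f_i(y^{(1)}_i,\dots,y^{(n)}_i)\bigr)_{i \in [m]} \in P
 \quad \text{for all } y^{(1)},\dots,y^{(n)} \in P.
\]

\paragraph{Triviality}
A \emph{certificate} for $P$ is a partial assignment $\rho$, giving a value $\rho_i \in \Sigma_i$ to each $i$ in a set $\dom\rho \subseteq [m]$, all of whose completions lie in $P$. Let $\Phi$ be any set of tuples $\phi = (\phi_1,\dots,\phi_m)$ of functions $\phi_i\colon \Sigma_i \to \Sigma_i$. We single out two types of $n$-ary tuples $f$:
\begin{itemize}
    \item Dictatorial type: for some $j \in [n]$ and $\phi \in \Phi$, we have $f_i(x) = \phi_i(x_j)$ for all $i$ and $x$. We then call $f$ a \emph{dictator on argument $j$}.
    \item Certificate type: for some certificate $\rho$, we have $f_i \equiv \rho_i$ for all $i \in \dom\rho$. We then say that $f$ \emph{conforms} to $\rho$. Such a tuple is automatically a polymorphism.
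\end{itemize}
The predicate $P$ is \emph{$\Phi$-trivial for $n$} if each of its $n$-ary polymorphisms has one of these types, and it is \emph{$\Phi$-trivial} if this holds for every $n$.

\subsection*{Results}

Our main result is a new proof of the following theorem.

\begin{restatable}[Filmus]{theorem}{thmmain} \label{thm:main}
Let $P$ have full projections, and let $\Phi$ be arbitrary. Then $P$ is $\Phi$-trivial if and only if it is $\Phi$-trivial for $n = 2$.
\end{restatable}

The original statement~\cite[Theorem 1.3]{Filmus25} also assumes that the alphabets are finite and that $P$ depends on every coordinate. As in~\cite{Filmus26b}, neither assumption is needed. We prove \Cref{thm:main} in \Cref{sec:main}.

\medskip

Like the earlier proofs, ours is an induction in which the last voter's vote is fixed to each $y \in P$ in turn. The earlier proofs encode all the resulting restrictions, dictatorial or not, in one $2$-ary polymorphism. That encoding forgets which voter dictates in each restriction. To show that it is always the same voter, they go on to partition the alphabets and analyze a second auxiliary polymorphism.

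The observation behind our proof is that restrictions never have to be compared: \emph{a single restriction that is not of certificate type determines the entire polymorphism}. If there is no such restriction, then the only information worth encoding is which restricted functions are constant, and this takes a one-line formula. The encoding of dictators, the partition, the second auxiliary polymorphism and the separate treatment of $n = 1$ all disappear.

Several ingredients are borrowed. The inductive framework, and the idea of summarizing restrictions by a $2$-ary polymorphism, are from~\cite[Section 2]{Filmus25}. Setting apart the case in which all restrictions are of certificate type, and recording only the constants, appears in the proof of a different result there, the reduction from $n=2$ to $n=1$~\cite[Section 3]{Filmus25}. The argument for our observation adapts the classical fact that a function depending on at least two variables has a restriction depending on exactly two; see Salomaa~\cite{Salomaa63}. The proof below does not invoke any of these results.

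\medskip

The method also covers the extension in~\cite{Filmus26b}. Let $Q \subseteq \Delta_1 \times \cdots \times \Delta_m$ be a second predicate, over arbitrary alphabets. Polymorphisms of $(P,Q)$ are defined as above, except that $f_i$ takes values in $\Delta_i$ and the outcome has to lie in $Q$. Accordingly, $\phi_i$ now maps $\Sigma_i$ to $\Delta_i$, and certificates refer to $Q$. A tuple $f$ is of \emph{box type} if $\im f_1 \times \cdots \times \im f_m \subseteq Q$.

\begin{restatable}[Filmus]{theorem}{thmpairs} \label{thm:pairs}
Let $P$ have full projections, and let $Q$ and $\Phi$ be arbitrary. If all $2$-ary polymorphisms of $(P,Q)$ are of dictatorial type or of certificate type, then so are all its polymorphisms. The same is true with box type in place of certificate type.
\end{restatable}

We prove \Cref{thm:pairs} in \Cref{sec:pairs}.

\section*{Open questions}

Filmus~\cite{Filmus25} asks for an analog of \Cref{thm:main} for the \emph{dictatorial-certificate type}, which arises in Arrow's setting with four or more candidates. Our argument relies on the fact that being of certificate type, or of box type, depends only on the images of the functions. The dictatorial-certificate type lacks this property, and we leave the question open.

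\section{Main result}
\label{sec:main}

This section contains the complete proof of the main theorem:

\thmmain*

One direction is immediate. For the other, assume that $P$ is $\Phi$-trivial for $n = 2$. We show by induction on $n \ge 0$ that it is $\Phi$-trivial for $n$.

If all functions of a polymorphism are constant, then their values form a member of $P$, which is a certificate with domain $[m]$. Thus constant polymorphisms are of certificate type. This settles $n = 0$.

Now suppose that $P$ is $\Phi$-trivial for $n$, and let $f$ be an $(n+1)$-ary polymorphism. Write $f_i|_\sigma$ for the function $x \mapsto f_i(x,\sigma)$. For $y \in P$, write $f|_y = (f_1|_{y_1},\dots,f_m|_{y_m})$, and note that this is an $n$-ary polymorphism. We use the same notation for other tuples. There are two cases.

\paragraph{Case 1: For some $y \in P$, the restriction $f|_y$ is not of certificate type.}

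By induction, $f|_y$ is of dictatorial type. After reordering the first $n$ arguments, there is $\phi \in \Phi$ such that $f_i|_{y_i}(x) = \phi_i(x_1)$ for all $i$. The tuple $\phi$ is not of certificate type, since $f|_y$ would conform to the same certificate.

Take any $z^{(2)},\dots,z^{(n)} \in P$, and consider the $2$-ary polymorphism $g$ given by
\[
 g_i(a,b) = f_i(a,z^{(2)}_i,\dots,z^{(n)}_i,b).
\]
It satisfies $g|_y = \phi$. Hence $g$ is not of certificate type, since $\phi$ would conform to the same certificate. Nor is $g$ a dictator on its second argument, since $\phi$ would be a constant polymorphism. So $g$ is a dictator on its first argument, and
\[
 g_i(a,b) = g_i(a,y_i) = \phi_i(a) \quad \text{for all } i,a,b.
\]
As $P$ has full projections, for each $i$ the vector $(z^{(2)}_i,\dots,z^{(n)}_i)$ can be any element of $\Sigma_i^{n-1}$. Therefore $f_i(x) = \phi_i(x_1)$ for all $i$ and $x$, and $f$ is of dictatorial type.

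\paragraph{Case 2: For every $y \in P$, the restriction $f|_y$ is of certificate type.}

Define $g_i\colon \Sigma_i^2 \to \Sigma_i$ by
\[
 g_i(a,b) =
 \begin{cases}
  c & \text{if } f_i|_b \equiv c, \\
  a & \text{if } f_i|_b \text{ is not constant}.
 \end{cases}
\]
Since the identity on $\Sigma_i$ is not constant, for all $i,b,c$ we have
\begin{equation} \label{eq:constants}
 g_i|_b \equiv c \iff f_i|_b \equiv c.
\end{equation}
In particular, for every $y \in P$, the tuple $g|_y$ conforms to the same certificate as $f|_y$, and so maps $P$ into $P$. This means that $g$ is a $2$-ary polymorphism, which leaves three possibilities:
\begin{itemize}
    \item $g$ conforms to a certificate $\rho$. By~\eqref{eq:constants}, so does $f$.
    \item $g$ is a dictator on its first argument. Pick any $y \in P$. Then $g_i(a,b) = g_i|_{y_i}(a)$ for all $i,a,b$, so $g$ conforms to the same certificate as $g|_y$, and the previous item applies.
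    \item $g_i(a,b) = \phi_i(b)$ for all $i,a,b$, where $\phi \in \Phi$. By~\eqref{eq:constants}, $f_i(x) = \phi_i(x_{n+1})$ for all $i$ and $x$.
\end{itemize}
In each of them, $f$ is of certificate type or of dictatorial type. \qed

\section{Pairs of predicates}
\label{sec:pairs}

We now adapt the argument to two predicates:

\thmpairs*

We repeat the induction of \Cref{sec:main}, with outcomes lying in $Q$ rather than in $P$. The base case and Case~1 use only two properties of certificate type. First, constant polymorphisms have this type. Second, if $h$ has this type and $\im h'_i \subseteq \im h_i$ for all $i$, then so does $h'$. Both properties hold for $(P,Q)$, for certificate type as well as for box type. Only Case~2 needs attention.

\paragraph{Certificate type.}
When $f_i|_b$ is not constant, let $g_i|_b$ be any non-constant function $\Sigma_i \to \Delta_i$, instead of the identity. Such a function exists because $|\Sigma_i| \ge 2$ and $|\Delta_i| \ge |\im f_i|_b| \ge 2$. Then~\eqref{eq:constants} holds, and the rest of Case~2 is unchanged.

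\paragraph{Box type.}
Suppose that $f|_y$ is of box type for every $y \in P$, but $f$ is not. Choose $\omega \in \im f_1 \times \cdots \times \im f_m$ outside $Q$. Following~\cite{Filmus26b}, we keep this witness in the image of $g$. If $f_i|_b \equiv c$, let $g_i|_b \equiv c$. Otherwise, let $g_i|_b$ map $\Sigma_i$ onto two distinct values of $f_i|_b$, one of which is $\omega_i$ if $f_i|_b$ attains $\omega_i$. Again~\eqref{eq:constants} holds.

Since $\im g_i|_b \subseteq \im f_i|_b$, the tuple $g|_y$ is of box type for every $y \in P$, and so $g$ is a polymorphism of $(P,Q)$. It is not of box type, because $\omega_i \in \im g_i$ for all $i$. It is not a dictator on its first argument, because it would then have the same images as $g|_y$ for any $y \in P$, and so be of box type. Hence $g_i(a,b) = \phi_i(b)$ for some $\phi \in \Phi$, and~\eqref{eq:constants} gives $f_i(x) = \phi_i(x_{n+1})$ for all $i$ and $x$. \qed

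\end{document}
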